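\documentclass[12pt,draftclsnofoot,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\Ccl}{\mathbf{C}_{\textnormal{closed}}}
\newcommand{\Ein}{E_{\textnormal{in}}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{The Exact Rate and Detection-Error Exponent Region\\ for Closed-Loop Joint Communication and Sensing\\ of Fixed Channel States}
\author{Claude}
\date{Autonomous unpublished manuscript}

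\begin{document}
\maketitle

\begin{abstract}
We consider a transmitter that sends a message over a compound channel and must identify the channel state from the echoes of its own signal. Chang, Wang, Erdo\u{g}an, and Bloch determined the tradeoff between rate and detection-error exponent for open-loop codes and left the closed-loop tradeoff open. We determine the closed-loop region, with a strong converse, for all finite alphabets and any finite number of states. An optimal code follows a time-varying schedule of input distributions, and drops the message in favor of pure sensing in the rare event that the evidence falls behind schedule. For two states, the region is given by an explicit integral of single-letter quantities. In general, it is expressed through the value of a hypothesis-testing game, and finite-dimensional problems approximate it with an explicit error bound. For sensing channels with full support, the earlier inner bound is strictly suboptimal whenever its exponent is positive and below the zero-rate optimum. In the three-state example that Chang et al.\ use to illustrate the tradeoff, closed-loop coding removes the tradeoff entirely.
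\end{abstract}

\section{Introduction}

When one waveform both carries data and probes the environment, the inputs that are best for one task need not be best for the other. A mono-static transmitter observes the echoes of its signal while it is still transmitting, so it can try to ease this conflict by adapting its inputs. If the channel state is drawn independently for each symbol, as in~\cite{KCK}, adaptation does not change the fundamental limits~\cite{SW}. If the state is fixed over the block, past echoes are informative about future ones, and the value of adaptation is harder to assess.

Chang, Wang, Erdo\u{g}an, and Bloch~\cite{CWEB} studied the fixed-state model and measured sensing by the exponent of the probability of misidentifying the state. Their main theorem gives the exact rate/exponent region of \emph{open-loop} codes, whose inputs ignore the echoes. Open-loop regions for two states appear in~\cite{JW,WJ,SL}, and a quantum counterpart in~\cite{KM}. For \emph{closed-loop} codes, \cite{CWEB} gives an inner bound, based on learning the state from a short preamble, and leaves the exact region open. Later work obtained relative-entropy exponents by allowing a random stopping time~\cite{CWB,GB}. To our knowledge, the closed-loop region for a fixed block length has remained unknown, even for two states.

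More is known at rate zero, where the problem is fixed-length controlled sensing. Adaptation does not improve the exponent for two hypotheses~\cite{Hayashi}, but it can for three~\cite{NAV}. Komiyama, Tsuchiya, and Honda~\cite{KTH} expressed the optimal exponent of such problems as a limit of batched optimizations, and Vijayan~\cite{Vijayan} identified it, under a full-support assumption, with the value of a differential game. We use a version of that game as a tool and do not claim the zero-rate exponent as new.

Our starting point is that the decoder only has to succeed on typical echoes, whereas detection errors are caused by atypical ones. The transmitter can therefore give up the message when the echoes become atypical and spend the rest of the block on sensing. This is related in spirit to the almost-fixed-length tests of Lalitha and Javidi~\cite{LJ}, which take extra samples on rare events; here the block is never extended. Our contributions are as follows:
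1)~we characterize the closed-loop region at all rates and for any number of states, with a strong converse and no assumption on supports;
2)~we give its boundary in closed form for two states, where feedback helps at positive rates although it is useless at rate zero;
3)~we show that, for full-support sensing channels, the inner bound of~\cite{CWEB} can be tight only where its exponent is zero or already equals the zero-rate optimum.
For three or more states, our formula involves a game value that we approximate to any accuracy but evaluate in closed form only in special cases. We show by example that the zero-rate exponent and pairwise comparisons of states cannot replace it. The bi-static model of~\cite{CWEB} is not considered here.

Sections~\ref{sec:notation} and~\ref{sec:model} set up the notation and the model. Section~\ref{sec:results} contains the results and examples, and Section~\ref{sec:proofs} contains the proofs.

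\section{Notation}
\label{sec:notation}

All alphabets are finite and logarithms are natural. The set of distributions on $\cX$ is $\cP_\cX$. For a channel $W$ and $P\in\cP_\cX$, the output distribution is $P\circ W$ and the mutual information is $\bI(P,W)$. We write $\bD(V\|V'|P)\eqdef\sum_xP(x)\bD(V(\cdot|x)\|V'(\cdot|x))$. A letter $x$ in place of $P$ stands for the point mass at $x$. We also write $z^i\eqdef(z_1,\dots,z_i)$ and $|u|^+\eqdef\max(u,0)$.

Vectors indexed by states have entries in $[0,\infty]$, with the conventions $e^{-\infty}=0$ and $0\cdot\infty=0$. Inequalities and exponentials of vectors are entrywise, and $\mathbf 0$ and $\mathbf 1$ are the constant vectors. The second smallest entry of $a$ is
\[
\sigma(a)\eqdef\min_{i\neq j}\max(a_i,a_j).
\]

\section{Joint communication and sensing model}
\label{sec:model}

\subsection{Mono-Static Model}

We use the model of~\cite{CWEB}. An unknown state $s\in\cS$, where $|\cS|\geq2$, selects a memoryless channel $W_{YZ|X,s}$ for the whole block. The receiver observes $Y$, and the transmitter observes $Z$ with unit delay. We denote the marginals by $W_s\eqdef W_{Y|X,s}$ and $V_s\eqdef W_{Z|X,s}$. As in~\cite{CWEB}, the channels $V_s$ are pairwise distinct. The sensing channel has \emph{full support} if every $V_s(z|x)$ is positive; we assume this only where stated.

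A closed-loop code of length $n$ has messages $m\in\{1,\dots,M\}$, encoders $x_i=f_i(m,z^{i-1})$, a message decoder $h(y^n)$, and a state estimator $g(x^n,z^n)$. It is open-loop if the $f_i$ do not depend on $z^{i-1}$.

Let $C_s\eqdef\max_P\bI(P,W_s)$ and $C\eqdef\min_sC_s$. Let $e^{-L}$ be the smallest positive value of $V_s(z|x)$, so that every finite divergence $\bD(Q\|V_s(\cdot|x))$ is at most $L$.

\subsection{Performance Evaluation Metrics}

With $\bP_s$ denoting probability in state $s$, the two error probabilities are
\[
P_{\rm c}^{(n)}\eqdef\max_{s,m}\bP_s(h(Y^n)\neq m\mid m),\qquad
P_{\rm d}^{(n)}\eqdef\max_{s,m}\bP_s(g(X^n,Z^n)\neq s\mid m).
\]

\begin{definition}
For $\epsilon\in[0,1)$, a pair $(R,E)\in\bR_+^2$ is $\epsilon$-achievable if some sequence of closed-loop codes with lengths tending to infinity satisfies
\[
\limsup P_{\rm c}^{(n)}\leq\epsilon,\qquad
\liminf\tfrac1n\log M\geq R,\qquad
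\liminf-\tfrac1n\log P_{\rm d}^{(n)}\geq E.
\]
The closure of the set of such pairs is $\Ccl(\epsilon)$, and $\Ccl\eqdef\Ccl(0)$. For $0\leq R\leq C$, we set $E(R)\eqdef\sup\{E:(R,E)\in\Ccl\}$.
\end{definition}

\section{Main results}
\label{sec:results}

We first recall the results that we improve. For states $i\neq j$ and $\lambda\in[0,1]$, let
\[
c_{ij}(\lambda|P)\eqdef-\sum_xP(x)\log\sum_zV_i(z|x)^{1-\lambda}V_j(z|x)^{\lambda},\qquad
\phi(P)\eqdef\min_{i\neq j}\max_{\lambda}c_{ij}(\lambda|P),
\]
where the inner sum runs over the common support. By~\cite[Theorem~3]{CWEB}, the best open-loop exponent at rate $R$ is $\max\{\phi(P):\min_s\bI(P,W_s)\geq R\}$. By~\cite[Theorem~6]{CWEB},
\begin{equation}
E(R)\geq\Ein(R)\eqdef\min_s\max_{P:\,\bI(P,W_s)\geq R}\phi(P).\label{eq:inner}
\end{equation}

\subsection{Closed-Loop Region}

Consider a game in which a tester names a letter $x$, nature answers with a distribution $Q\in\cP_\cZ$, and every state $r$ is charged $\Delta_r(x,Q)\eqdef\bD(Q\|V_r(\cdot|x))$. For $t\geq0$ and $a\in[0,\infty]^\cS$, define
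\begin{equation}
G_K(t,a)\eqdef\max_{x_1}\inf_{Q_1}\cdots\max_{x_K}\inf_{Q_K}\ \sigma\Big(a+\frac tK\sum_{k=1}^K\Delta(x_k,Q_k)\Big),\qquad G\eqdef\sup_{K\geq1}G_K.\label{eq:game}
\end{equation}
Lemma~\ref{lem:bayes} shows that $G(t,a)$ is the best exponent of pure sensing with $nt$ samples and prior weights $e^{-na}$. In particular, $E_0\eqdef G(1,\mathbf 0)$ is the zero-rate exponent.

A \emph{schedule} is a measurable map $\mathbf P:\tau\mapsto P_\tau$ from $[0,1]$ to $\cP_\cX$. Let $\cS_s$ be the set of states $r$ such that $V_s(\cdot|x)\ll V_r(\cdot|x)$ for all $x$. The \emph{evidence} collected by a schedule in state $s$ is the vector $a_s(\tau;\mathbf P)$ whose $r$th entry is
\[
\int_0^\tau\bD(V_s\|V_r|P_u)\,du\quad\text{if }r\in\cS_s,\qquad\qquad\infty\quad\text{if }r\notin\cS_s.
\]

\begin{theorem}
\label{thm:main}
For every $\epsilon\in[0,1)$,
\begin{equation}
\Ccl(\epsilon)=\bigcup_{\{\mathbf P^s\}_{s\in\cS}}
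\left\{\begin{array}{l}
(R,E)\in\bR_+^2:\\
R\leq\min_s\int_0^1\bI(P^s_\tau,W_s)\,d\tau\\
E\leq\min_s\min_{\tau\in[0,1]}G\big(1-\tau,a_s(\tau;\mathbf P^s)\big)\\
E\leq E_0
\end{array}\right\},\label{eq:main}
\end{equation}
where the union is over all choices of one schedule for each state.
\end{theorem}
\begin{proof}
See Sections~\ref{sec:ach} and~\ref{sec:conv}.
\end{proof}

The second constraint says that, at every time on a typical path, switching to pure sensing would still attain the exponent $E$. The switch is made with vanishing probability, so it costs no rate. Under full support, the third constraint is the case $\tau=0$ of the second.

The region can be approximated to any accuracy. Let
\[
E_K(R)\eqdef\min\Big\{G_K(1,\mathbf 0),\ \min_s\sup_{\mathbf P}\min_{0\leq k\leq K}G_K\big(1-\tfrac kK,a_s(\tfrac kK;\mathbf P)\big)\Big\},
\]
where $\mathbf P$ takes constant values $P_1,\dots,P_K$ on the $K$ consecutive intervals of length $1/K$ and satisfies $\frac1K\sum_k\bI(P_k,W_s)\geq R$. This problem is finite-dimensional.

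\begin{corollary}
\label{cor:approx}
For $K>|\cS|$ and $0\leq R\leq C$,
\[
E_K(R)-L/K\leq E(R)\leq E_K(R)+2L\sqrt{|\cS|/K}.
\]
\end{corollary}

\subsection{Single-Letter Characterizations}

Let $\psi_{ij}(t,a|P)\eqdef\max_{\lambda\in[0,1]}\big[(1-\lambda)a_i+\lambda a_j+t\,c_{ij}(\lambda|P)\big]$.

\begin{proposition}
\label{prop:pairs}
For all $t$ and $a$,
\begin{equation}
\sup_P\min_{i\neq j}\psi_{ij}(t,a|P)\ \leq\ G(t,a)\ \leq\ \overline G(t,a)\eqdef\min_{i\neq j}\max_x\psi_{ij}(t,a|x).\label{eq:pairs}
\end{equation}
Hence Theorem~\ref{thm:main} holds with the single-letter function $\overline G$ in place of $G$ if $|\cS|=2$, or if one letter maximizes $c_{ij}(\lambda|x)$ for all $i,j,\lambda$.
\end{proposition}

The last condition holds, with any number of states, for binary on-off inputs whose off symbol produces a state-independent echo. In general, \eqref{eq:pairs} gives single-letter inner and outer bounds. For instance, under full support, a constant schedule $P$ and any $P'\in\cP_\cX$ satisfy
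\begin{multline}
\min_\tau G(1-\tau,a_s(\tau;P))\\
\geq\min_{i\neq j}\max_\lambda\min\big\{(1-\lambda)\bD(V_s\|V_i|P)+\lambda\bD(V_s\|V_j|P),\ c_{ij}(\lambda|P')\big\}.\label{eq:const}
\end{multline}

The next result compares $E(R)$ with~\eqref{eq:inner} and with
\[
D(R)\eqdef\min_s\max_{P:\,\bI(P,W_s)\geq R}\ \min_{r\neq s}\bD(V_s\|V_r|P),
\]
which is the kind of exponent obtained with random stopping times in~\cite{CWB,GB}.

\begin{corollary}
\label{cor:compare}
Suppose that the sensing channel has full support and $0\leq R\leq C$. Then
\begin{equation}
\frac{E_0\,D(R)}{E_0+D(R)}\leq E(R)\leq\min\{E_0,D(R)\}.\label{eq:harmonic}
\end{equation}
Moreover, $E(R)>\Ein(R)$ whenever $0<\Ein(R)<E_0$.
\end{corollary}

For two states, we can also solve the optimization over schedules. Fix $s$, let $r$ be the other state, and let $0\leq E\leq E_0$. If $r\notin\cS_s$, set $R_s(E)\eqdef C_s$. Otherwise, let $c_s$ be the least concave majorant of $\lambda\mapsto\max_xc_{sr}(\lambda|x)$ on $[0,1]$, and set
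\begin{align}
F_s(d)&\eqdef\max\{\bI(P,W_s):\bD(V_s\|V_r|P)\geq d\},\nonumber\\
\gamma_s(\tau)&\eqdef\min_{0<\lambda\leq1}\frac{E-(1-\tau)\min\{c_s(\lambda),E\}}{\lambda},\label{eq:gamma}\\
R_s(E)&\eqdef\int_0^1F_s(\gamma_s'(\tau))\,d\tau.\nonumber
\end{align}

\begin{theorem}
\label{thm:two}
If $\cS=\{0,1\}$, then $E_0=\max_x\max_\lambda c_{01}(\lambda|x)$ and
\[
\Ccl=\big\{(R,E)\in\bR_+^2:\ E\leq E_0,\ R\leq\min\{R_0(E),R_1(E)\}\big\}.
\]
\end{theorem}
\begin{proof}
See Section~\ref{sec:two}.
\end{proof}

\begin{remark}
Time-varying schedules are needed. Assume full support and let $\bar d\eqdef\max_x\bD(V_r\|V_s|x)$. Jensen's inequality gives $c_s(\lambda)\leq(1-\lambda)\bar d$, so $\gamma_s(\tau)=E$ for $\tau\geq1-E/\bar d$. The optimal schedule thus ends with a capacity-achieving input. On the other hand, the proof shows that a feasible constant schedule $P$ satisfies $\bD(V_s\|V_r|P)\geq\gamma_s'(0+)$. Its rate is at most $F_s(\gamma_s'(0+))$, which is strictly below $R_s(E)$ whenever $R_s(E)<C_s$.
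\end{remark}

\subsection{Numerical Examples}

\paragraph{On-off sensing}
Consider the binary model of~\cite{JW} and~\cite[Corollary~4]{CWEB}. The communication channel is a fixed binary symmetric channel of positive capacity, and $Z=XS\oplus U$ with $U\sim\mathrm{Ber}(0.1)$. Here
\[
c_s(\lambda)=-\log\big(0.6\cosh((\lambda-\tfrac12)\log9)\big),\qquad E_0=-\log0.6\approx0.5108.
\]
Rate $C$ forces the uniform input $P$, for which $\bD(V_s\|V_r|P)=0.4\log9$. Both the open-loop exponent and $\Ein(C)$ equal $E_0/2\approx0.2554$. In contrast, Theorem~\ref{thm:main}, Proposition~\ref{prop:pairs}, and the minimax theorem give
\[
E(C)=\max_\lambda\min\{0.4\lambda\log9,\ c_s(\lambda)\}\approx0.4996,
\]
attained at $\lambda\approx0.568$. The loss of exponent at capacity falls from $50\%$ to about $2\%$.

\paragraph{The three-state example of Chang et al.}
In~\cite[Table~I]{CWEB}, inputs and outputs are binary and $W_s=V_s$. The pair $(V_s(0|0),V_s(0|1))$ equals $(0.95,0.45)$, $(0.9,0.2)$, and $(0.5,0.03)$ for $s=0,1,2$. We show that
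\begin{equation}
\Ccl=[0,C]\times[0,E_0],\qquad C=C_2\approx0.167,\qquad E_0\approx0.0374.\label{eq:rect}
\end{equation}
The maximum of $c_{01}(\lambda|1)$ is approximately $0.0374$ and is attained at $\lambda^*\approx0.4819$, while $c_{01}(\lambda|0)<0.005$. By~\eqref{eq:pairs}, $E_0\leq c_{01}(\lambda^*|1)$.

For achievability, apply~\eqref{eq:const} with $P'$ the point mass at $1$ and with the capacity-achieving inputs $P_s$, for which $P_s(1)\approx0.446,\ 0.482,\ 0.567$. For both letters, every divergence between state $2$ and another state exceeds $0.12$, in either direction. Also, $c_{02}(\frac12|1)$ and $c_{12}(\frac12|1)$ exceed $0.042$. Thus $\lambda=\frac12$ settles the two pairs that contain state $2$, and $\lambda^*$ settles the pair $\{0,1\}$ when $s=2$. In the two remaining cases,
\[
\lambda^*\bD(V_0\|V_1|P_0)\approx0.0386,\qquad(1-\lambda^*)\bD(V_1\|V_0|P_1)\approx0.0399,
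\]
and both exceed $c_{01}(\lambda^*|1)$. This proves~\eqref{eq:rect}. By comparison, $\phi(P)\leq P(1)E_0+0.005P(0)$, so $\Ein(C)<0.024$ and $\Ein(R)=E_0$ only at $R=0$.

\paragraph{Pairwise comparisons do not suffice}
One might hope that the game matters only through $E_0$, so that $\overline G$ could always replace $G$ in the second constraint of~\eqref{eq:main}. This fails for three states.

Let $\cS=\{0,1,2\}$. An input consists of a bit and a symbol $\nu\in\{\mathsf d,\mathsf p,\mathsf q\}$. The receiver gets the bit, except that it gets a fair coin when $s=0$ and $\nu\neq\mathsf d$. Then $C=\log2$, and this rate forces $\nu=\mathsf d$ almost everywhere in the schedule of state $0$. For $z\in\{0,1\}$, let $V_r(z|\nu)\propto e^{-N\kappa_r(\nu,z)}$, where the vectors $\kappa=(\kappa_0,\kappa_1,\kappa_2)$ are
\[
\begin{array}{c|ccc}
&\nu=\mathsf d&\nu=\mathsf p&\nu=\mathsf q\\\hline
z=0&(0,4,3)&(0,12,12)&(0,0,12)\\
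z=1&(4,0,0)&(4,0,0)&(12,12,0)
\end{array}
\]
In the rest of this example we omit additive terms that are uniformly bounded as $N\to\infty$. Then
\[
\Delta(\nu,Q)=N\sum_zQ(z)\kappa(\nu,z),\qquad
c_{ij}(\lambda|\nu)=N\min_z\big[(1-\lambda)\kappa_i(\nu,z)+\lambda\kappa_j(\nu,z)\big],
\]
and the evidence in state $0$ at rate $C$ is $a_0(\tau)=\tau N(0,4,3)$.

Using $\mathsf p$ and $\mathsf q$ in proportions $\frac23$ and $\frac13$ in~\eqref{eq:pairs} gives $E_0\geq2N$. We also have $\overline G(1-\tau,a_0(\tau))\geq2N$ for all $\tau$: take $(\nu,\lambda)=(\mathsf p,\frac12)$, $(\mathsf q,\frac23)$, and $(\mathsf q,\frac12)$ for $(i,j)=(0,1)$, $(0,2)$, and $(1,2)$. In states $1$ and $2$, the schedules that Theorem~\ref{thm:main} provides for $(0,E_0)$ have rate $\log2$ once the bit is made uniform. The modified region therefore contains $(C,2N)$.

Now take $\tau=0.49$, so that $a_0(\tau)=N(0,1.96,1.47)$, and let $K$ be a multiple of $51$. Nature answers with the point mass at $z=1$ in the first $49K/51$ rounds that have $\nu\in\{\mathsf d,\mathsf p\}$, and with the point mass at $z=0$ in all other rounds. Entry $0$ ends at no more than $1.96N$. If at most $49K/51$ rounds have $\nu\in\{\mathsf d,\mathsf p\}$, entry $1$ stays at $1.96N$. Otherwise, the answers $z=0$ have total duration $0.02$, and entry $2$ ends at no more than $(1.47+0.24)N$. By Lemma~\ref{lem:game}(iii) below, $G(0.51,a_0(0.49))\leq1.96N$. Hence $E(C)\leq1.96N$, and the modified region is too large when $N$ is large.

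\section{Detailed Proofs}
\label{sec:proofs}

\subsection{Auxiliary Lemmas}

The link between games such as~\eqref{eq:game} and adaptive testing is due to~\cite{KTH,Vijayan}. We need it for arbitrary prior weights and supports, so we give proofs. Part (iv) below uses Blackwell's approachability argument~\cite{Blackwell}, which was brought to active testing in~\cite{Vijayan}.

\begin{lemma}
\label{lem:game}
The following properties hold.
\begin{enumerate}
\item[(i)] $G$ is nondecreasing in $t$ and $a$. For $c>0$, we have $G(t,a+c\mathbf 1)=G(t,a)+c$ and $G(ct,ca)=cG(t,a)$.
\item[(ii)] $G(t',a)\leq G(t,a)+L(t'-t)$ for $0<t\leq t'$. This also holds for $t=0$ if, for some $s$, all entries of $a$ outside $\cS_s$ are infinite.
\item[(iii)] $G_{bK}\geq G_K$ for all positive integers $b$ and $K$.
\item[(iv)] $G(t,a)\leq G_K(t,a)+2tL\sqrt{|\cS|/K}$ for $K>|\cS|$.
\end{enumerate}
\end{lemma}

By (i) and (ii), on vectors that are finite exactly on $\cS_s$, the function $G$ is identically infinite if $\cS_s=\{s\}$ and is Lipschitz in $(t,a)$ otherwise.

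\begin{proof}
Part (i) follows from~\eqref{eq:game}. For (ii), changing $t>0$ to $t'$ along a given play increases each finite final entry by at most $L(t'-t)$. For $t=0$, nature answers $x$ with $V_s(\cdot|x)$, which charges at most $L$ to each state of $\cS_s$. For (iii), the tester repeats each letter $b$ times and treats the average of the $b$ answers as one answer. The claim follows because $\Delta(x,Q)$ is convex in $Q$.

For (iv), let $t>0$ and $G_K(t,a)<\gamma<\infty$. Fix a strategy for nature in this \emph{coarse} game that always ends with $\sigma<\gamma$. Let $K'\eqdef K-|\cS|$ and $b\geq1$. We build a strategy for nature in the \emph{fine} game with $bK'$ rounds and horizon $tK'/K$ by simulating a coarse play.

Let $u$ and $v$ be the current vectors of the fine and coarse games; both start at $a$. Let $A\eqdef\{r:v_r<\infty\}$, a set on which $u$ will remain finite, and let $p_r\eqdef|u_r-v_r|^+$ for $r\in A$. For each $x$, let $H(x)$ be the minimum of $\sum_{r\in A}p_r\Delta_r(x,Q)$ over those $Q$ for which $\Delta(x,Q)$ is finite on $A$, and let $Q_x$ be a minimizer. Set $H(x)\eqdef\infty$ if there is no such $Q$. Play a maximizer $x^*$ of $H$ in the coarse game, and let $Q^*$ be the answer. There are two cases.
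\begin{itemize}
\item If $\Delta_r(x^*,Q^*)=\infty$ for some $r\in A$, no fine round is played. The set $A$ shrinks and $\|p\|_2$ does not increase. This happens at most $|\cS|$ times.
\item Otherwise, $H(x)\leq H(x^*)\leq\sum_{r\in A}p_r\Delta_r(x^*,Q^*)<\infty$ for every $x$. In the next $b$ fine rounds, nature answers each letter $x$ with $Q_x$. The total change $\eta$ of $u-v$ on $A$ satisfies $p\cdot\eta\leq0$ and $\|\eta\|_\infty\leq tL/K$. The new value of $\|p\|_2^2$ is at most $\|p+\eta\|_2^2\leq\|p\|_2^2+|\cS|(tL/K)^2$.
\end{itemize}
The fine game ends within $K$ coarse rounds. At that time $u\leq v+tL\sqrt{|\cS|/K}\,\mathbf 1$. Also $\sigma(v)<\gamma$, because the remaining coarse rounds can only increase $v$. Hence $G_{bK'}(tK'/K,a)\leq\gamma+tL\sqrt{|\cS|/K}$ for every $b$. By (iii), the same bound holds for $G(tK'/K,a)$. Part (ii) and $|\cS|/K\leq\sqrt{|\cS|/K}$ complete the proof.
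\end{proof}

For $w\in[0,\infty)^\cS$, let $B_N(w)$ be the minimum of $\sum_rw_r\bP_r(\hat s\neq r)$ over all adaptive input strategies and decision rules that use the sensing channel $N$ times. It is a minimum of linear functions with nonnegative coefficients. It is therefore nondecreasing, positively homogeneous, and superadditive in $w$.

\begin{lemma}
\label{lem:bayes}
If $N=N_n$ satisfies $N/n\to t>0$, or if $N=t=0$, then
\[
\lim_{n\to\infty}-\frac1n\log B_N(e^{-na})=G(t,a).
\]
\end{lemma}
\begin{proof}
The case $N=0$ follows from $B_0(w)=\sum_rw_r-\max_rw_r$. Let $t>0$.

For the lower bound on the exponent, fix $K$ and use $K$ batches of $b\eqdef\lfloor N/K\rfloor$ samples. In batch $k$, repeat the letter $x_k$ that an optimal tester in~\eqref{eq:game} would choose if nature's answers were the output types $Q_1,\dots,Q_{k-1}$ of the earlier batches. Decide for a smallest entry of $a+\frac tK\sum_k\Delta(x_k,Q_k)$; every other entry is at least $G_K(t,a)$. In state $r$, a given sequence of types has probability at most $\exp(-b\sum_k\Delta_r(x_k,Q_k))$. There are polynomially many such sequences, and finite charges are at most $L$. The exponent of the risk is therefore at least $G_K(t,a)$, for every $K$.

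For the upper bound, let $G(t,a)<\gamma<\infty$. Fix a strategy for nature in the $N$-round game that always ends with $\sigma<\gamma$. Given any adaptive test, let $\mathbb Q$ be the law obtained by drawing $Z_i$ from nature's answer $Q_i$ to $X_1,\dots,X_i$. Define
\[
\xi_{r,i}\eqdef\log\frac{Q_i(Z_i)}{V_r(Z_i|X_i)}-\Delta_r(X_i,Q_i)
\]
if $\Delta_r(X_i,Q_i)$ is finite, and $\xi_{r,i}\eqdef0$ otherwise. Under $\mathbb Q$, these are martingale differences whose variances are bounded in terms of $L$ and $|\cZ|$. By Chebyshev's inequality, for large $n$, the event that $\sum_i\xi_{r,i}\leq n^{2/3}$ for all $r$ has $\mathbb Q$-probability at least $\frac12$. For each $z^N$ in this event, two states $r$ satisfy $a_r+\frac tN\sum_i\Delta_r(x_i,Q_i)<\gamma$, and hence
\[
e^{-na_r}\bP_r(z^N)\geq\mathbb Q(z^N)\exp\big(-n\gamma-L|N-nt|-n^{2/3}\big).
\]
At least one of the two is not the decision. Summing over $z^N$ gives $B_N(e^{-na})\geq e^{-n\gamma-o(n)}$.
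\end{proof}

Below, $\ell(t)$ denotes the vector of likelihoods $\ell_r(t)\eqdef\prod_{i\leq t}V_r(z_i|x_i)$. For a given message, $\ell_r(t)$ is the probability of $z^t$ in state $r$.

\subsection{Achievability Proof of Theorem~\ref{thm:main}}
\label{sec:ach}

Let $(R,E)$ and $\{\mathbf P^s\}$ satisfy the constraints in~\eqref{eq:main}. If $R=0$, use one message and a test attaining $B_n(\mathbf 1)$; Lemma~\ref{lem:bayes} gives the exponent $E_0$. Assume now that $R>0$, and fix $K\geq1$ and $\delta\in(0,R)$.

We use the compound channel coding theorem~\cite[Ch.~10]{CK}. It states that, for a finite family of channels and any $P$, there are constant-composition codes whose types tend to $P$, whose maximal error vanishes on every member of the family, and whose rates approach the smallest mutual information under $P$.

Let $P_{s,k}$ be the average of $\mathbf P^s$ over $[\frac{k-1}K,\frac kK]$, and let $\alpha^{s,k}\eqdef a_s(\frac kK;\mathbf P^s)$. By concavity and linearity,
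\begin{equation}
\frac1K\sum_{k=1}^K\bI(P_{s,k},W_s)\geq R,\qquad
\alpha^{s,k}_r=\frac1K\sum_{j\leq k}\bD(V_s\|V_r|P_{s,j})\quad(r\in\cS_s).\label{eq:blocks}
\end{equation}
Let $b\eqdef\lfloor(n-(|\cX|+1)\lceil\sqrt n\rceil)/K\rfloor$ and $t_k\eqdef n-(K-k)b$. Then $t_0=O(\sqrt n)$ and $t_K=n$.

\subsubsection{Definition of the Code}
The first two steps follow~\cite{CWEB}.

\paragraph{Initial estimation}
The transmitter sends each letter $\lceil\sqrt n\rceil$ times and computes a maximum-likelihood estimate $\tilde s$.

\paragraph{Announcing the estimate}
The remaining positions up to $t_0$ carry $\tilde s$. Since $R>0$, each $W_s$ has positive capacity, and hence positive mutual information under the uniform input. The announcement can thus be made with vanishing error in every state.

\paragraph{Codebooks}
For each $s$ and $k$, choose a constant-composition code of length $b$ for $W_s$, with type tending to $P_{s,k}$, rate at least $\bI(P_{s,k},W_s)-\delta/2$, and vanishing maximal error. By~\eqref{eq:blocks}, for large $n$, the product of these $K$ codes carries $M=\lceil e^{n(R-\delta)}\rceil$ messages. The transmitter uses the product code for $\tilde s$.

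\paragraph{Checks}
At each time $t_k$, for $0\leq k<K$, the transmitter checks whether
\begin{equation}
\ell_r(t_k)\leq\ell_{\tilde s}(t_k)\exp\big(-n(\alpha^{\tilde s,k}_r-\delta)\big)\quad\text{for all }r\in\cS.\label{eq:check}
\end{equation}
If so, it sends block $k+1$ of the codeword. At the first failure, it drops the message and follows a strategy attaining $B_{n-t_k}(\ell(t_k))$ until time $n$.

\paragraph{Decoding and estimation}
The receiver decodes $\tilde s$ and then the $K$ blocks. The state estimator maximizes $\ell_r(n)$ over $r$.

\subsubsection{Communication-Error Analysis}
Fix the state $s$ and the message, and consider the encoder that skips the checks. The following events have probability tending to one, uniformly in the message.
\begin{itemize}
\item $\tilde s=s$, because the channels $V_r$ are distinct.
\item $\ell_r(t_0)=0$ for all $r\notin\cS_s$, because some letter produces, with positive probability, an echo that is impossible in state $r$.
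\item The announcement and all $K$ blocks are decoded correctly.
\item $\frac1n\log(\ell_s(t_k)/\ell_r(t_k))\geq\alpha^{s,k}_r-\delta$ for all $k$ and all $r\in\cS_s$. Indeed, the terms of the log-likelihood ratio are bounded by $L$, the first $t_0$ contribute $o(n)$, and~\eqref{eq:blocks} and Chebyshev's inequality apply to the others.
\end{itemize}
On their intersection every check is passed, so the actual encoder behaves identically. Hence $P_{\rm c}^{(n)}\to0$.

\subsubsection{Detection-Error Analysis}
Fix the message. Let $\mathcal F_0$ be the set of prefixes $z^{t_0}$ that fail check $0$. For $1\leq k\leq K$, let $\mathcal F_{s,k}$ be the set of prefixes $z^{t_k}$ for which $\tilde s=s$, checks $0,\dots,k-1$ are passed, and, if $k<K$, check $k$ fails. Every $z^n$ extends exactly one of these prefixes.

Maximum likelihood is an optimal final decision for the weights $\ell(t_k)$. Each such prefix $z^{t_k}$ therefore contributes $B_{n-t_k}(\ell(t_k))$ to $\sum_r\bP_r(g\neq r)$. Superadditivity and monotonicity give
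\[
\sum_r\bP_r(g\neq r)\leq B_{n-t_0}(\mathbf 1)+\sum_s\sum_{k=1}^KB_{n-t_k}\big((\bP_r(\mathcal F_{s,k}))_{r\in\cS}\big).
\]
Sum~\eqref{eq:check} over the prefixes $z^{t_{k-1}}$ that have $\tilde s=s$ and pass checks $0,\dots,k-1$. This gives $\bP_r(\mathcal F_{s,k})\leq\exp(-n(\alpha_r^{s,k-1}-\delta))$ for every $r$. Consequently,
\[
P_{\rm d}^{(n)}\leq B_{n-t_0}(\mathbf 1)+e^{n\delta}\sum_s\sum_{k=1}^KB_{n-t_k}\big(e^{-n\alpha^{s,k-1}}\big).
\]
By Lemma~\ref{lem:bayes}, the first term has exponent $E_0\geq E$. By Lemmas~\ref{lem:bayes} and~\ref{lem:game}(ii), the term indexed by $(s,k)$ has exponent
\[
G\big(1-\tfrac kK,\alpha^{s,k-1}\big)-\delta\ \geq\ G\big(1-\tfrac{k-1}K,\alpha^{s,k-1}\big)-\frac LK-\delta\ \geq\ E-\frac LK-\delta.
\]
Letting $\delta\to0$ and $K\to\infty$ shows that $(R,E)\in\Ccl(0)\subseteq\Ccl(\epsilon)$.

\subsection{Converse Proof of Theorem~\ref{thm:main}}
\label{sec:conv}

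Let $(R,E)$ be $\epsilon$-achievable. For a fixed message, a code is an adaptive test. Hence $|\cS|P_{\rm d}^{(n)}\geq B_n(\mathbf 1)$, and $E\leq E_0$ by Lemma~\ref{lem:bayes}. We now fix $s$ and construct $\mathbf P^s$. The message is taken to be uniform.

\paragraph{A typical sequence of types}
Fix $K$, let $t_k\eqdef\lfloor kn/K\rfloor$, and let block $k$ consist of the positions $t_{k-1}<i\leq t_k$. Let $N_k(\cdot)$ count occurrences in block $k$. In state $s$,
\begin{equation}
N_k(x,y,z)-N_k(x)W_{YZ|X,s}(y,z|x)\label{eq:typ}
\end{equation}
is a sum of martingale differences bounded by one. By Chebyshev's inequality, with probability $1-o(1)$, all the quantities~\eqref{eq:typ} are at most $n^{2/3}$ in absolute value; this form of typicality is also used in~\cite{SW}.

Decoding is correct with probability at least $1-\epsilon-o(1)$, and there are polynomially many $K$-tuples of types. So there are types $\theta_1,\dots,\theta_K$, depending on $n$, such that the event
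\[
\mathcal G\eqdef\{\text{correct decoding, typical counts, input type }\theta_k\text{ in each block }k\}
\]
satisfies $\bP_s(\mathcal G)\geq e^{-o(n)}$. We remove from $\mathcal G$ all outcomes of probability zero. Along a subsequence, $\theta_k\to P_k$ for every $k$. Let $\mathbf P^{(K)}$ be the piecewise constant schedule with values $P_1,\dots,P_K$.

\paragraph{Rate}
Let $q_k\eqdef\theta_k\circ W_s$. Define an auxiliary law $\widetilde\bP$ with the same encoder as follows. In block $k$, draw $Y_i$ from $q_k$, independently of the message and the past. Then draw $Z_i$ from the true conditional law of $Z$ given $(X_i,Y_i)$ in state $s$, chosen arbitrarily if $W_s(Y_i|X_i)=0$. Under $\widetilde\bP$, the sequence $Y^n$ is independent of the message, so $\widetilde\bP(\mathcal G)\leq1/M$. On $\mathcal G$,
\[
\log\frac{d\bP_s}{d\widetilde\bP}=\sum_{k,x,y}N_k(x,y)\log\frac{W_s(y|x)}{q_k(y)}
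=\frac nK\sum_k\bI(\theta_k,W_s)+O(n^{2/3}\log n),
\]
because each logarithm with $\theta_k(x)W_s(y|x)>0$ is $O(\log n)$. Thus $\bP_s(\mathcal G)\leq M^{-1}\exp\big(\frac nK\sum_k\bI(\theta_k,W_s)+o(n)\big)$, which gives
\begin{equation}
R\leq\frac1K\sum_k\bI(P_k,W_s).\label{eq:convR}
\end{equation}

\paragraph{Exponent}
Fix $0\leq k\leq K$ and let $\alpha\eqdef a_s(\frac kK;\mathbf P^{(K)})$. Let $\mathcal A$ be the set of prefixes $(m,z^{t_k})$ of outcomes in $\mathcal G$. Uniformly on $\mathcal A$,
\[
\ell_r(t_k)\geq\ell_s(t_k)\,e^{-n\alpha_r-o(n)}\quad\text{for all }r.
\]
For $r\in\cS_s$ this follows from typicality, and for $r\notin\cS_s$ the right-hand side is zero. Given a prefix, the rest of the code is an adaptive test with $n-t_k$ samples. Therefore,
\[
|\cS|P_{\rm d}^{(n)}\geq\frac1M\sum_{(m,z^{t_k})\in\mathcal A}B_{n-t_k}(\ell(t_k))\geq\bP_s(\mathcal A)\,e^{-o(n)}B_{n-t_k}(e^{-n\alpha}).
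\]
Since $\bP_s(\mathcal A)\geq\bP_s(\mathcal G)\geq e^{-o(n)}$, Lemma~\ref{lem:bayes} yields
\begin{equation}
E\leq G\big(1-\tfrac kK,a_s(\tfrac kK;\mathbf P^{(K)})\big),\qquad0\leq k\leq K.\label{eq:convE}
\end{equation}

\paragraph{Passage to the limit}
The paths $\tau\mapsto\int_0^\tau P_u^{(K)}du$ are uniformly Lipschitz, so a subsequence converges uniformly as $K\to\infty$. The difference quotients of the limit lie in $\cP_\cX$. The limit is therefore $\tau\mapsto\int_0^\tau P^s_u\,du$ for some schedule $\mathbf P^s$. The finite entries of the evidence are linear in these paths and also converge uniformly. By~\eqref{eq:convE} and the continuity of $G$, we get $E\leq G(1-\tau,a_s(\tau;\mathbf P^s))$ for all $\tau$.

Next, fix $J$ and average $\mathbf P^{(K)}$ over each of $J$ equal intervals. By~\eqref{eq:convR} and concavity, the averaged schedule has rate at least $R$. As $K\to\infty$, it converges to the corresponding average of $\mathbf P^s$. As $J\to\infty$, these averages converge to $\mathbf P^s$ almost everywhere, so bounded convergence gives $R\leq\int_0^1\bI(P^s_\tau,W_s)\,d\tau$.

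Every $\epsilon$-achievable pair thus lies in the right-hand side of~\eqref{eq:main}. The same compactness argument shows that this set is closed, which completes the proof.

\subsection{Proof of Corollary~\ref{cor:approx}}

Averaging a schedule over $K$ equal intervals does not decrease its rate and preserves its evidence at the points $k/K$. Together with Lemma~\ref{lem:game}(iv), this gives the upper bound. For the lower bound, take a piecewise constant schedule $\mathbf P$ and $\tau\in[\frac kK,\frac{k+1}K]$. Parts (i) and (ii) of Lemma~\ref{lem:game} give
\[
G(1-\tau,a_s(\tau;\mathbf P))\geq G_K\big(1-\tfrac kK,a_s(\tfrac kK;\mathbf P)\big)-L/K,
\]
and Theorem~\ref{thm:main} applies.

\subsection{Proof of Proposition~\ref{prop:pairs}}

For $t=0$, all three expressions equal $\sigma(a)$. Let $t>0$. We use the identity
\begin{equation}
\min_Q\big[(1-\lambda)\Delta_i(x,Q)+\lambda\Delta_j(x,Q)\big]=c_{ij}(\lambda|x),\label{eq:tilt}
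\end{equation}
where $Q$ ranges over the distributions on the common support of $V_i(\cdot|x)$ and $V_j(\cdot|x)$. It holds because the bracket equals $c_{ij}(\lambda|x)+\bD(Q\|Q_\lambda)$, with $Q_\lambda\propto V_i(\cdot|x)^{1-\lambda}V_j(\cdot|x)^\lambda$. Both sides are infinite if the common support is empty.

Suppose that the tester plays a fixed sequence of type $P$. For each pair $i\neq j$, the larger of the two final entries dominates all their convex combinations. By~\eqref{eq:tilt}, it is either infinite or at least $\psi_{ij}(t,a|P)$. This proves the lower bound for types. A general $P$ is a limit of types with the same support.

For the upper bound, fix a pair for which $\gamma\eqdef\max_x\psi_{ij}(t,a|x)$ is finite. By~\eqref{eq:tilt} and the minimax theorem, for each $x$ there is a $Q_x$ such that $a_r+t\Delta_r(x,Q_x)\leq\gamma$ for $r=i,j$. If nature always answers $x$ with $Q_x$, the final entries $i$ and $j$ are averages of numbers that are at most $\gamma$. Hence $G_K(t,a)\leq\gamma$ for all $K$. In the two special cases, a point mass $P$ makes the bounds agree.

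\subsection{Proof of Corollary~\ref{cor:compare}}

Let $\bar P$ be the average of a schedule of rate at least $R$ in state $s$. Then $\bI(\bar P,W_s)\geq R$, and the constraint at $\tau=1$ reads $E\leq\min_{r\neq s}\bD(V_s\|V_r|\bar P)$. This gives the upper bound in~\eqref{eq:harmonic}.

For the lower bound, use in state $s$ a constant schedule $P$ that attains the inner maximum in $D(R)$. By Lemma~\ref{lem:game}(i),
\[
G(1-\tau,a_s(\tau;P))\geq\max\{\tau D(R),(1-\tau)E_0\}\geq\frac{E_0D(R)}{E_0+D(R)}.
\]

Now suppose that $0<\Ein(R)<E_0$. Fix $s$ and choose $P$ with $\bI(P,W_s)\geq R$ and $\phi(P)\geq\Ein(R)$. Each $c_{ij}(\cdot|P)$ vanishes at $0$ and $1$ and has a positive maximum, attained at some $\lambda_{ij}\in(0,1)$. Let
\[
u_{ij}\eqdef(1-\lambda_{ij})\bD(V_s\|V_i|P)+\lambda_{ij}\bD(V_s\|V_j|P).
\]
For $j\neq s$, the channels $V_s$ and $V_j$ differ on the support of $P$. The strict form of Jensen's inequality gives
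\[
u_{sj}=\lambda_{sj}\bD(V_s\|V_j|P)>c_{sj}(\lambda_{sj}|P)\geq\phi(P).
\]
In particular, $\bD(V_s\|V_j|P)>\phi(P)$ for all $j\neq s$, so $u_{ij}>\phi(P)$ also for pairs that do not contain $s$. By~\eqref{eq:pairs}, for $\tau>0$,
\[
G(1-\tau,a_s(\tau;P))\geq\min_{i\neq j}\big[\tau u_{ij}+(1-\tau)\phi(P)\big]>\Ein(R).
\]
At $\tau=0$, the left-hand side equals $E_0>\Ein(R)$. It is continuous in $\tau$, so its minimum exceeds $\Ein(R)$. This holds for every $s$, and Theorem~\ref{thm:main} gives $E(R)>\Ein(R)$.

\subsection{Proof of Theorem~\ref{thm:two}}
\label{sec:two}

The formula for $E_0$, which is Hayashi's result~\cite{Hayashi}, follows from Proposition~\ref{prop:pairs}. Fix $E\leq E_0$ and $s$. By Theorem~\ref{thm:main}, it suffices to show that $R_s(E)$ is the largest rate of a schedule that meets the exponent constraint of state $s$. If $E=0$ or $r\notin\cS_s$, that constraint is void and $R_s(E)=C_s$. Assume that $E>0$ and $r\in\cS_s$.

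Call a function $\alpha:[0,1]\to\bR$ \emph{feasible} if
\begin{equation}
\max_{\lambda\in[0,1]}\big[\lambda\alpha(\tau)+(1-\tau)c_s(\lambda)\big]\geq E\quad\text{for all }\tau\in[0,1].\label{eq:feas}
\end{equation}
The maximum is unchanged if $c_s$ is replaced by $\max_xc_{sr}(\cdot|x)$. By Proposition~\ref{prop:pairs}, a schedule therefore meets the constraint exactly when $\tau\mapsto\int_0^\tau\bD(V_s\|V_r|P_u)\,du$ is feasible. Any function above a feasible one is feasible.

\paragraph{Achievability}
Let $d_{\max}\eqdef\max_x\bD(V_s\|V_r|x)$. Jensen's inequality gives $0\leq c_s(\lambda)\leq\lambda d_{\max}$. The minimum in~\eqref{eq:gamma} is thus attained, and $\gamma_s$ is a minimum of affine functions with slopes in $[0,d_{\max}]$. Hence $\gamma_s$ is concave and Lipschitz, with $\gamma_s'\in[0,d_{\max}]$. Since $\max_\lambda c_s(\lambda)=E_0\geq E$, we have $\gamma_s(0)=0$. Substituting the minimizing $\lambda$ into~\eqref{eq:feas} shows that $\gamma_s$ is feasible.

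Let $P_\tau$ attain $F_s(\gamma_s'(\tau))$; the maximizer of least Euclidean norm is a measurable choice. This schedule has evidence at least $\gamma_s$ and rate $R_s(E)$.

\paragraph{Converse}
Take a schedule that meets the constraint, and let $d$ be the nonincreasing rearrangement of $\tau\mapsto\bD(V_s\|V_r|P_\tau)$. The rate of the schedule is at most $\int_0^1F_s(d(\tau))\,d\tau$. The function $\beta(\tau)\eqdef\int_0^\tau d(u)\,du$ is concave and lies above the evidence of the schedule, so it is feasible.

We claim that $\beta\geq\gamma_s$. Let $\mu$ be any affine function above $\beta$. It is feasible, and $\lambda\mu(\tau)+(1-\tau)c_s(\lambda)$ is affine in $\tau$ and concave in $\lambda$. By the minimax theorem, a single $\lambda$ makes this expression at least $E$ for all $\tau$. Taking $\tau=1$ gives $\lambda\mu(1)\geq E$, so $\lambda>0$. Taking $\tau=0$ and using $\mu(0)\geq0$ gives $\lambda\mu(0)\geq E-\min\{c_s(\lambda),E\}$. Interpolating between these two inequalities yields
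\[
\mu(\tau)\geq\frac{E-(1-\tau)\min\{c_s(\lambda),E\}}{\lambda}\geq\gamma_s(\tau).
\]
Since $\beta$ is the infimum of its affine majorants, the claim follows.

Both $d$ and $\gamma_s'$ are nonincreasing, so for every $v\geq0$,
\[
\int_0^1|d(\tau)-v|^+d\tau=\max_\tau[\beta(\tau)-v\tau]\geq\max_\tau[\gamma_s(\tau)-v\tau]=\int_0^1|\gamma_s'(\tau)-v|^+d\tau.
\]
The function $-F_s$ is continuous, convex, and nondecreasing on $[0,d_{\max}]$. Up to an additive constant, it is therefore a uniform limit of nonnegative combinations of the functions $|\cdot-v|^+$. We conclude that
\[
\int_0^1F_s(d(\tau))\,d\tau\leq\int_0^1F_s(\gamma_s'(\tau))\,d\tau=R_s(E),
\]
which completes the proof.

\end{document}
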